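\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,latexsym}
\newcommand{\ra}{\rightarrow}
\newcommand{\IP}{{I\!\!P}}
\begin{document}

\begin{center}
{\LARGE\bf\boldmath Bounds on Central Higgs Production from\\[1mm]
Single--$\IP$omeron--Exchange at the LHC}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The rate of Higgs production by Single--Pomeron--Exchange (SPE) is bounded
from above and below by the measured rate of proton--tagged dijets. No flux
normalization, fitted Pomeron structure function or absolute gap survival
probability is needed. At leading order, for every gluon--dominated Pomeron in
a wide class of shapes, tagged events make up 0.28--0.61\% of the gluon--fusion
Higgs rate at 8~TeV. At 14~TeV the range is 0.31--0.85\%, times the ratio of
the survival probabilities at the two energies. The experimental error is 13\%.
At least 76\% of these bosons have rapidity $|y|<2.5$. With matching cuts, the
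upper limits lie far below the original estimate of 7--9\%, and also below the
later predictions which include gap survival.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Forward proton spectrometers at the LHC make it possible to look for Higgs
bosons in events where one beam proton survives with more than 90\% of its
momentum:
\begin{equation}
p \, + \, p \,\, \ra \,\, p \, + \, (H\,Y).
\label{eq:react}
\end{equation}
In the picture of Ingelman and Schlein \cite{is}, this is
Single--Pomeron--Exchange (SPE): a gluon from a Pomeron fuses with a gluon from
the other proton. Early estimates are in \cite{gv,hks,eikt}. Erhan, Kim and
Schlein \cite{eks} found that React.~\ref{eq:react} is mainly central and
accounts for 7--9\% of the inclusive rate at 14~TeV. They used trial Pomeron
structure functions without QCD evolution, and took the flux normalization from
elastic scattering.

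The most complete later calculation known to us is by Gay Ducati, Machado and
Silveira \cite{gms}. It uses next--to--leading--order cross sections, the H1
diffractive densities \cite{h1}, and two models for the probability that the
rapidity gap survives rescattering. For a proton momentum loss $\xi<0.05$, the
SPE fraction is 0.61\% or 0.81\% at 8~TeV, and 0.67\% or 0.90\% at 14~TeV.
These numbers are proportional to a modeled suppression of more than a factor
of ten. The newer dynamical treatment of gap survival \cite{rs} also depends on
a model of the soft interactions.

CMS and TOTEM have since measured dijet production with a tagged proton at
8~TeV \cite{cms}. The idea of normalizing diffractive Higgs production to
dijets is well known from Double--Pomeron--Exchange, where it was applied within
specific models \cite{kmr,bpr,cfh}. A model is usually needed because the two
processes weight the unknown diffractive gluon density differently. Moreover,
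the measured dijet ratio covers only part of the momentum range which
contributes to React.~\ref{eq:react}.

In this paper we replace the model by inequalities. We prove that QCD evolution
limits how hard the gluon density of the Pomeron can be, whatever its initial
structure. We assume a limit on how soft it can be. We then find the largest
and smallest Higgs rates compatible with these two limits and with the dijet
measurement.

Section~\ref{sect:kine} defines the variables and the factorization assumption.
Section~\ref{sect:shape} derives the limits on the gluon density and shows that
they imply central production. Section~\ref{sect:flux} uses the dijets to
eliminate the flux factor and the survival probability, and
Sect.~\ref{sect:total} derives the bounds on the rate.
Section~\ref{sect:conclude} gives upper limits under weaker assumptions and
discusses the approximations.

\section{Kinematics}
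\label{sect:kine}

We take $M_H=125$~GeV and consider gluon fusion only. Unless stated otherwise,
the proton satisfies the cuts of \cite{cms}, $\xi<0.1$ and
$0.03<|t|<1$~GeV$^2$. Let $x=\beta\xi$ be the beam momentum fraction of the
parton on the tagged side, and $x'$ that of the other parton. We define:
\begin{equation}
\zeta=\ln\frac{0.1}{x},\qquad v=\ln\frac{1}{x'},\qquad
V=\ln\frac{0.1\,s}{M_H^2}.
\end{equation}
Thus $\zeta\ge0$, and $V=6.015$ (7.134) at $\sqrt s=8$ (14)~TeV. The condition
$xx's=M_H^2$ becomes $v=V-\zeta$. The Higgs rapidity, counted positive along
the tagged proton, is:
\begin{equation}
y=\ln(0.1\sqrt s/M_H)-\zeta .
\label{eq:y}
\end{equation}
Its largest value is 1.856 (2.416).

All densities below are momentum densities, such as $xg(x)$, at the scale
$\mu=100$~GeV. We write $G(v)$ and $\Sigma(v)$ for the gluon and the summed
quark densities of the proton. We write $D(\zeta)$ and $\Sigma_D(\zeta)$ for
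the effective densities on the tagged side, integrated over $\xi$ and $t$. At
leading order, the SPE cross section for one arm and the inclusive cross
section are:
\begin{equation}
\sigma_H^{\rm SPE}=\sigma_0\int D(\zeta)\,G(V-\zeta)\,d\zeta,\qquad
\sigma_H=\sigma_0\int G(v)\,G(V+\ln10-v)\,dv .
\label{eq:sigh}
\end{equation}
The constant $\sigma_0$ cancels in the quantity we want, the fraction of Higgs
events with a proton in either arm:
\begin{equation}
R_H=2\,\sigma_H^{\rm SPE}/\sigma_H .
\end{equation}

The effective densities include the survival probability, so they need not
equal the densities measured at HERA. Our factorization assumption is that the
same non--negative $D$ and $\Sigma_D$ describe Higgs and dijet production at a
given $\sqrt s$. There is no theorem to this effect for $pp$ collisions
\cite{cfs}, but it holds in the frameworks of \cite{eks,gms}. It is partly
relaxed in Sect.~\ref{sect:conclude}.

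For the proton we use a form which makes the integrals elementary. With
$\bar v=v-0.265$ and $A=0.097$:
\begin{equation}
G=A\,\bar v^{\,3},\qquad \Sigma=A\,(5.7\,\bar v+0.3\,\bar v^{\,3}),
\label{eq:proton}
\end{equation}
and both vanish for $\bar v<0$. Table~\ref{tab:pdf} compares
Eq.~\ref{eq:proton} with the NNLO variable--flavor benchmark densities
\cite{bench}. The combination $F=G+\frac49\Sigma$ is the one needed for dijets.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|ccccc}
$x'$ & 0.001 & 0.01 & 0.1 & 0.3 & 0.5\\ \hline
$G$, benchmark & 30.4 & 7.79 & 0.853 & 0.079 & 0.0076\\
$G$, Eq.~\ref{eq:proton} & 28.4 & 7.93 & 0.821 & 0.080 & 0.0076\\ \hline
$F$, benchmark & 36.5 & 9.9 & 1.48 & 0.31 & 0.08\\
$F$, Eq.~\ref{eq:proton} & 33.9 & 10.1 & 1.43 & 0.32 & 0.11
\end{tabular}
\end{center}
\caption{\em Proton densities at $\mu=100$~GeV. The region $x'>0.3$ has little
weight in the cross sections used here.}
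\label{tab:pdf}
\end{table}

The Higgs kernel and the inclusive cross section are then:
\begin{equation}
G(V-\zeta)=A\,h(\zeta),\qquad h(\zeta)=(Z-\zeta)^3,\qquad
\sigma_H=\sigma_0A^2\Lambda^7/140 ,
\label{eq:h}
\end{equation}
where $0\le\zeta\le Z$, $Z=5.75$ (6.87) and $\Lambda=7.788$ (8.907). As a
check, Eq.~\ref{eq:h} makes $\sigma_H$ rise by a factor 2.56 from 8 to 14~TeV.
The N$^3$LO cross sections, 21.4 and 54.7~pb \cite{yr4}, have the same ratio.

\section{Pomeron structure and Higgs centrality}
\label{sect:shape}

Let $b=\ln(1/\beta)$, and let $G_\IP(b)$ and $\Sigma_\IP(b)$ be the densities
in the Pomeron, set to zero for $b<0$. The length of the evolution from a
starting scale $\mu_0$ is $T=\int(\alpha_S/2\pi)\,d\ln\mu^2$. We first prove
the following property of leading--order evolution.

{\em For any non--negative quark and gluon input, including
$\delta$--functions, $G_\IP$ is a non--decreasing function of $b$ once
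$\kappa T\ge1$, where $\kappa=4.32$.}

With one--loop running and four or more flavors,
$T\ge0.24\ln[\alpha_S(\mu_0)/\alpha_S(\mu)]$. The condition therefore holds
once the coupling has fallen by a factor 2.63. This is the case between
$\mu_0^2=2$~GeV$^2$ and $\mu=100$~GeV, where $\alpha_S$ falls from about 0.35
to 0.12. The softening of densities near $\beta=1$ is an old result
\cite{gross}; here we need a statement valid at all $\beta$.

With $*$ denoting convolution in $b$, the gluon equation is
$\partial_TG_\IP=p_{gg}*G_\IP+p_{gq}*\Sigma_\IP$, where:
\begin{equation}
p_{gg}=\frac{6\,(1-\beta+\beta^2)^2}{1-\beta},\qquad
p_{gq}=\frac43\,\bigl[1+(1-\beta)^2\bigr],
\end{equation}
and $p_{gg}$ has the usual virtual term at $b=0$. Let $E_T(b)$ be the
propagator generated by $p_{gg}$ alone. Up to a positive factor independent of
$\omega$, its Laplace transform is:
\begin{equation}
\tilde E_T(\omega)=\exp\Bigl[T\int_0^\infty(e^{-\omega b}-e^{-b})\,p_{gg}\,db\Bigr].
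\end{equation}
We have $p_{gg}\ge\kappa/b$. To see this, use $b\ge2(1-\beta)/(1+\beta)$ and
put $d=\beta-\frac12$:
\begin{equation}
(1+\beta)(b\,p_{gg}-\kappa)\,\ge\,12\,(\tfrac34+d^2)^2-\kappa\,(\tfrac32+d)
\,\ge\,18\,d^2-4.32\,d+0.27\,>\,0 .
\end{equation}
The last quadratic is positive because its discriminant is negative. Since
$\int_0^\infty(e^{-\omega b}-e^{-b})\,db/b=-\ln\omega$, we can write:
\begin{equation}
\tilde E_T(\omega)=\omega^{-\kappa T}\,
\exp\Bigl[T\int_0^\infty(e^{-\omega b}-e^{-b})\,(p_{gg}-\kappa/b)\,db\Bigr].
\label{eq:split}
\end{equation}
The first factor is the transform of $b^{\kappa T-1}/\Gamma(\kappa T)$, which
is non--decreasing for $\kappa T\ge1$. The second is the transform of a
positive measure. Indeed, with a lower cutoff on $b$ it is a positive constant
times the exponential series of the transform of a non--negative function. The
cutoff is removed by the continuity theorem for Laplace transforms
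\cite{feller}.

Convolution with a positive measure keeps a function non--decreasing, so $E_T$
is non--decreasing for $\kappa T\ge1$. Equation~\ref{eq:split} also shows that
$E_T\ge0$ for all $T$. The full solution is:
\begin{equation}
G_\IP(T)=E_T*G_\IP(0)\,+\,p_{gq}*\int_0^T E_{T-T'}*\Sigma_\IP(T')\,dT' .
\end{equation}
The first term is non--decreasing by what has just been shown. In the second,
$\Sigma_\IP(T')\ge0$ because leading--order evolution preserves positivity
\cite{pos}, and $p_{gq}$ is itself non--decreasing in $b$. This completes the
proof. In particular, the peaked ``Hard'' and ``Hard + Super Hard'' functions
of \cite{eks} can serve as inputs at $\mu_0$, but cannot be the densities at
the Higgs scale.

We now fold in the flux. Let $f(\xi)$ be the $t$--integrated flux factor,
including gap survival, and put $\phi(r)=\xi f(\xi)$ with $r=\ln(0.1/\xi)$.
Then:
\begin{equation}
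D(\zeta)=\int_0^\zeta\phi(r)\,G_\IP(\zeta-r)\,dr
=\zeta\int_0^1\phi(\zeta u)\,G_\IP(\zeta-\zeta u)\,du .
\label{eq:fold}
\end{equation}
A Pomeron with effective intercept $1+\epsilon\ge1$ has
$\phi\propto e^{2\epsilon r}$. For this, or any other non--decreasing $\phi$,
the last integral is non--decreasing in $\zeta$. Hence:
\begin{equation}
\mbox{``Hard limit'':}\qquad D(\zeta)/\zeta\ \mbox{ is non--decreasing.}
\label{eq:hard}
\end{equation}
The same is true for a sum of such terms, each with its own structure function.

Evolution cannot prevent the Pomeron from being very soft. Its hardness is an
experimental finding \cite{ua8,h1}, which we express as an assumption for
$\zeta\le6.87$:
\begin{equation}
\mbox{``Soft limit'':}\qquad D(\zeta)/\zeta^5\ \mbox{ is non--increasing.}
\label{eq:soft}
\end{equation}
To see what this allows, let $\phi=e^{2\epsilon r}$ and suppose that
$G_\IP/b^n$ is non--increasing. Put $X=2\epsilon\zeta$. Equation~\ref{eq:fold}
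gives $D'=G_\IP+2\epsilon D$. With Jensen's inequality it also gives
$D\ge\zeta G_\IP\int_0^1e^{Xu}(1-u)^n du\ge\zeta G_\IP\,e^{X/(n+2)}/(n+1)$.
Therefore:
\begin{equation}
\zeta D'/D\,\le\,X+(n+1)\,e^{-X/(n+2)} .
\end{equation}
For $0\le\epsilon\le0.12$, which covers the H1 fits, and $n=3.5$, the right
side is below 5, so Eq.~\ref{eq:soft} holds. For comparison, the proton's gluon
density has mean exponents $n=3.4$, 3.2 and 3.7 in the first three intervals of
Table~\ref{tab:pdf}. The Soft limit thus admits a Pomeron about as soft as a
proton.

Centrality follows from the two limits. The distribution of $\zeta$ in Higgs
events is proportional to $Dh$. For $D=\zeta^m$, the variable $\zeta/Z$ has a
Beta distribution with parameters $(m+1,4)$ and mean $(m+1)/(m+5)$. Two
normalized densities with a monotonic ratio cross only once. The cumulative
distribution of $\zeta$ therefore lies everywhere between those for $m=5$ and
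$m=1$. In particular:
\begin{equation}
{\rm Prob}(\zeta<pZ)\,\ge\,p^6\,(1+6q+21q^2+56q^3),\qquad q=1-p .
\end{equation}
By Eq.~\ref{eq:y}, $|y|<2.5$ corresponds to $p=0.7156$ at 14~TeV, and we find:
\begin{equation}
{\rm Prob}(|y|<2.5)\,\ge\,0.76,\qquad -1.71\,\le\,\langle y\rangle\,\le\,0.13 .
\label{eq:central}
\end{equation}
At 8~TeV the central fraction is at least 0.84. Central production therefore
does not require a super--hard Pomeron. The upper limit on $\langle y\rangle$
uses only Eq.~\ref{eq:hard}, so it holds for every input structure function.

\section{Eliminating the flux--factor}
\label{sect:flux}

CMS and TOTEM \cite{cms} require two jets with $p_T>p_0=40$~GeV and
pseudorapidities within $\pm4.4$.\footnote{At leading order the pseudorapidity
cut can act only if a parton carries more than 40\% of the beam momentum. We
neglect it.} For $-2.9\le\log_{10}x\le-1.6$, they find that the ratio of tagged
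to inclusive dijets, per arm and per unit $\xi$, is
$0.025\pm0.001\pm0.003$. Multiplying by $\Delta\xi=0.1$ gives:
\begin{equation}
R_{jj}=(0.250\pm0.032)\%\qquad\mbox{in the window}\quad
W:\ 1.382\le\zeta\le4.375 .
\label{eq:data}
\end{equation}

The $gg\ra gg$ angular distribution is proportional to
$(3+\cos^2\theta)^3/\sin^4\theta$. Integrating it over $p_T>p_0$ gives
$\hat\sigma=(9\pi\alpha_S^2/2p_0^2)\,w(z)$, where $z=\ln(\hat s/4p_0^2)$ and:
\begin{equation}
w(z)=a+\frac{1-a^2}{32}\Bigl(11\,a+\frac{a^3}{3}-16\,{\rm artanh}\,a\Bigr),
\qquad a=\sqrt{1-e^{-z}} .
\end{equation}
We include quarks through the standard effective--subprocess approximation
\cite{cm}, in which a quark counts as $4/9$ of a gluon. In units of
$9\pi\alpha_S^2/2p_0^2$:
\begin{equation}
\frac{d\sigma_{jj}^{\rm SPE}}{d\zeta}=(D+\tfrac49\Sigma_D)\,J(\zeta),\qquad
J(\zeta)=\int_0^\infty F(V+z_H-\zeta-z)\,w(z)\,dz ,
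\label{eq:J}
\end{equation}
with $V=6.015$ and $z_H=\ln(M_H^2/4p_0^2)=0.893$. The inclusive distribution is
$F(\zeta+\ln10)\,J(\zeta)$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|cccccccc}
$\zeta$ & 0 & 1.382 & 2 & 2.5 & 3 & 4 & 4.375 & 5\\ \hline
$J/A$ & 412 & 161 & 98.1 & 63.0 & 38.6 & 12.0 & 7.14 & 2.55\\
$0.0143\,j$ & -- & 162 & 98.0 & 62.7 & 38.4 & 12.1 & 7.25 & --\\
$Ah/J$ & 0.46 & 0.52 & 0.54 & 0.545 & 0.54 & 0.45 & 0.36 & 0.17
\end{tabular}
\end{center}
\caption{\em The dijet kernel of Eq.~\ref{eq:J} (by two--point Gauss--Jacobi
quadrature), its representation in the window, and the ratio of the Higgs and
dijet kernels at 8~TeV.}
\label{tab:J}
\end{table}

Table~\ref{tab:J} shows that inside the window $J$ is proportional, within 2\%,
to:
\begin{equation}
j(\zeta)=(7.85-\zeta)^5\quad\mbox{in }W,\qquad j(\zeta)=0\quad\mbox{outside }W .
\label{eq:j}
\end{equation}
Let $c_g$ be the share of the tagged dijets in $W$ which are initiated by a
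gluon on the tagged side. The measurement then reads:
\begin{equation}
\int D\,j\,d\zeta\,=\,c_g\,R_{jj}\int F(\zeta+\ln10)\,j\,d\zeta
\,=\,c_g\,R_{jj}\,A\cdot1.2763\times10^6 .
\label{eq:norm}
\end{equation}
Positivity gives $c_g\le1$. For the lower bounds only, we assume that gluons
dominate, as found at HERA \cite{h1}, in the sense that $\Sigma_D\le D$ in $W$.
Then $c_g\ge9/13$.

To go from 8 to 14~TeV we multiply $D$ by $\eta$, the ratio of the survival
probabilities at the two energies. Absorption is expected to grow with energy,
so that $\eta\le1$; both models used in \cite{gms} give $\eta\simeq0.9$. For
the upper bounds it is enough that the 14~TeV density nowhere exceeds $\eta D$.
At 8~TeV, $\eta=1$ by definition.

Equations~\ref{eq:sigh}, \ref{eq:h} and \ref{eq:norm} now combine to give:
\begin{equation}
R_H\,=\,2\,\eta\,c_g\,R_{jj}\,U,\qquad
U\,=\,N\,\frac{\int D\,h\,d\zeta}{\int D\,j\,d\zeta},
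\label{eq:master}
\end{equation}
where $N=140\cdot1.2763\times10^6/\Lambda^7=102.83$ (40.18). The scale of $D$
has dropped out. With it go the flux normalization, the absolute survival
probability, and the question of whether the Pomeron obeys a momentum sum rule.

\section{Bounds on the total Higgs cross section via SPE}
\label{sect:total}

It remains to bound $U$ over all $D$ which satisfy Eqs.~\ref{eq:hard} and
\ref{eq:soft}. Trying pure powers is not sufficient, since Higgs bosons are
produced on both sides of the dijet window. We use the classical
single--crossing argument \cite{karlin} on each side separately.

Divide $[0,Z]$ into a left and a right piece at a point $\zeta_*$ inside $W$.
On each piece $I$ choose a power, $m=1$ or 5, and define:
\begin{equation}
U_I=N\,\frac{\int_I\zeta^m\,h\,d\zeta}{\int_I\zeta^m\,j\,d\zeta},\qquad
\psi_I=N\,h-U_I\,j .
\end{equation}
Suppose that $\psi_I$ changes sign only once in $I$, at $\zeta_c$. Because $j$
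vanishes outside $W$, the change is from $+$ to $-$ on the left piece and from
$-$ to $+$ on the right piece. By construction $\int_I\zeta^m\psi_I\,d\zeta=0$,
and so:
\begin{equation}
\int_I D\,\psi_I\,d\zeta=\int_I
\Bigl[\frac{D(\zeta)}{\zeta^m}-\frac{D(\zeta_c)}{\zeta_c^m}\Bigr]\,
\zeta^m\,\psi_I\,d\zeta .
\end{equation}

Take $m=1$ on the left and $m=5$ on the right. By Eqs.~\ref{eq:hard} and
\ref{eq:soft}, the bracket and $\psi_I$ have opposite signs throughout both
pieces. Thus $N\int_IDh\le U_I\int_IDj$ on each piece, and adding the two
inequalities gives:
\begin{equation}
U\le\max(U_{\rm left},U_{\rm right}) .
\end{equation}
With $m=5$ on the left and $m=1$ on the right, the bracket and $\psi_I$ have
the same sign, and we obtain instead:
\begin{equation}
U\ge\min(U_{\rm left},U_{\rm right}) .
\end{equation}
In either case, the two powers joined continuously at $\zeta_*$ form an allowed
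$D$, whose $U$ lies between $U_{\rm left}$ and $U_{\rm right}$. The bound is
therefore optimal if $\zeta_*$ makes these two numbers equal.

\begin{table}[htb]
\begin{center}
\small
\begin{tabular}{l|c|c|c|c|c|c|c}
Bound & $Z$ & $I$ & $m$ & $\int_I\zeta^mh$ & $\int_I\zeta^mj$ & $U_I$ &
$\max Nh/j$\\ \hline
8 TeV, upper & 5.75 & $[0,3.98]$ & 1 & 303.6 & $2.560\times10^4$ & 1.220 & 0.806\\
 & & $[3.98,Z]$ & 5 & 3932 & $3.343\times10^5$ & 1.209 & 0.657\\ \hline
8 TeV, lower & 5.75 & $[0,3.3]$ & 5 & 5700 & $7.227\times10^5$ & 0.811 & 0.806\\
 & & $[3.3,Z]$ & 1 & 34.14 & 4412 & 0.796 & 0.775\\ \hline
14 TeV, upper & 6.87 & $[0,1.9]$ & 1 & 323.7 & 7804 & 1.667 & 0.661\\
 & & $[1.9,Z]$ & 5 & $6.650\times10^4$ & $1.566\times10^6$ & 1.706 & 1.231\\ \hline
14 TeV, lower & 6.87 & $[0,1.7]$ & 5 & 640.9 & $2.806\times10^4$ & 0.918 & 0.631\\
 & & $[1.7,Z]$ & 1 & 488.3 & $2.182\times10^4$ & 0.899 & 1.231\\ \hline
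8 TeV, upper, & 5.06 & $[0,4.3]$ & 1 & 165.5 & $2.654\times10^4$ & 0.641 & 0.452\\
$\xi<0.05$ & & $[4.3,Z]$ & 5 & 147 & $6.16\times10^4$ & 0.246 & 0.080\\ \hline
14 TeV, upper, & 6.18 & $[0,3.0]$ & 1 & 357.8 & $2.013\times10^4$ & 0.714 & 0.481\\
$\xi<0.05$ & & $[3.0,Z]$ & 5 & $2.019\times10^4$ & $1.115\times10^6$ & 0.727 & 0.498
\end{tabular}
\end{center}
\caption{\em The polynomial integrals which enter the bounds. The last column
is the maximum over the part of $I$ inside the window.}
\label{tab:U}
\end{table}

Table~\ref{tab:U} lists our choices of $\zeta_*$ and verifies the sign
condition. In every row but one, the last entry is below $U_I$. Then $\psi_I$
is negative inside the window and positive outside, so it changes sign once.
The exception is the right piece of the lower bound at 14~TeV. There $h/j$
increases throughout $W$, because $(Z-\zeta)^3/(7.85-\zeta)^5$ has its only
maximum at $\zeta=2.5Z-11.775=5.4$. Again there is a single change of sign.
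Hence:
\begin{equation}
0.796\le U\le1.220\quad(8\ {\rm TeV}),\qquad
0.899\le U\le1.706\quad(14\ {\rm TeV}).
\label{eq:U}
\end{equation}
For the kernels $h$ and $j$, each of the four numbers is within 2.5\% of the
best possible one.

Inserting Eq.~\ref{eq:U} and $9/13\le c_g\le1$ into Eq.~\ref{eq:master} gives
our main result:
\begin{equation}
\boxed{\;
\begin{aligned}
0.28\%\,\le\,&\,R_H\,\le\,0.61\% &&(8\ {\rm TeV}),\\
0.31\%\,\le\,&\,R_H/\eta\,\le\,0.85\% &&(14\ {\rm TeV}).
\end{aligned}\;}
\label{eq:main}
\end{equation}
All four limits share the 13\% error of Eq.~\ref{eq:data}. Summed over both
arms, the cross sections are 0.06--0.13~pb at 8~TeV and
$\eta\times$(0.17--0.47)~pb at 14~TeV. As an example from inside the allowed
class, $D\propto\zeta^3$ and $c_g=0.8$ give $R_H=0.34\%$ and $\eta\times0.47\%$.

Earlier predictions include the region $|t|<0.03$~GeV$^2$. Extrapolating with
the measured exponential slope of about 6.6~GeV$^{-2}$ \cite{cms} multiplies
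our rates by 1.22. The 14~TeV upper limit becomes $\eta\times1.04\%$. The
7--9\% of \cite{eks} exceeds this by more than a factor of six.

To compare with \cite{gms} we also need the cut $\xi<0.05$, which restricts the
first integral in Eq.~\ref{eq:fold} to $r>\ln2$. For an effective intercept of
at most 1.12, $\phi(r+\ln2)\le2^{0.24}\phi(r)$. The restricted density is then
at most $2^{0.24}D(\zeta-\ln2)$. Thus $U$ is multiplied by at most 1.181, and
$Z$ is replaced by $Z-\ln2$ in $h$. The last four rows of Table~\ref{tab:U},
together with the factor 1.22, give for $\xi<0.05$:
\begin{equation}
R_H\le(0.46\pm0.06)\%\quad(8\ {\rm TeV}),\qquad
R_H/\eta\le(0.52\pm0.07)\%\quad(14\ {\rm TeV}).
\label{eq:half}
\end{equation}
All four predictions of \cite{gms} quoted in Sect.~\ref{sect:intro} are above
these limits.\footnote{They are for $M_H=120$~GeV, a difference which matters
little in the fraction. The H1 densities also include low--mass proton
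dissociation, a factor of about 1.23 \cite{h1}. Dividing it out gives 0.50\%
or 0.66\% at 8~TeV, and 0.54\% or 0.73\% at 14~TeV. These are still above
Eq.~\ref{eq:half}, but for the smaller of each pair the excess is not
significant.} The limits are approached only for an extreme shape with no
quarks. The example above gives at most 0.20\% and $\eta\times0.32\%$, which is
two to four times lower than \cite{gms}.

\section{Discussion \& Conclusions}
\label{sect:conclude}

Two upper limits at 8~TeV survive under much weaker assumptions. They involve
$R_{jj}^{\rm all}$, the tagged dijet fraction for both arms with no cut on $x$.
From Eqs.~\ref{eq:proton} and \ref{eq:J}, with $\ell=8.680-z$, the inclusive
dijet cross section in our units is:
\begin{equation}
A^2\int_0^{8.680}\bigl(1.070\,\ell^3+0.2871\,\ell^5+0.009175\,\ell^7\bigr)\,
w(z)\,dz\,=\,3.63\times10^4\,A^2 .
\end{equation}
The inclusive ratio of $\sigma_H/\sigma_0$ to this quantity is 0.342.

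First, we drop both shape limits and every assumption about the flux. The ratio
of kernels in Table~\ref{tab:J} peaks just below 0.55. The tagged
Higgs--to--dijet ratio is therefore below 0.55 for any non--negative $D$ and
$\Sigma_D$, and:
\begin{equation}
R_H\,\le\,(0.55/0.342)\,R_{jj}^{\rm all}\,=\,1.6\,R_{jj}^{\rm all}.
\label{eq:any}
\end{equation}

Second, we also let the survival probability depend on the other proton's
parton. Let the tagged events have an arbitrary non--negative joint density in
the momenta and flavors of both partons at $\mu_0$. We assume only that the two
partons then evolve independently and scatter with the usual color--averaged
cross sections.

By Sect.~\ref{sect:shape}, each input parton yields a non--decreasing gluon
density, that is, a positive superposition of step functions. The convolution
of two step functions is convex and non--decreasing. The tagged gluon--gluon
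luminosity $L$ is therefore a convex, non--decreasing function of
$\ln(s/\hat s)$, or a convex, non--increasing function of $z$. Now
$\int_0^{1.5}w\,dz=0.874$, and the mean of $z$ with this weight is 0.875, which
is less than $z_H$. Keeping only gluon--gluon scattering and using Jensen's
inequality:
\begin{equation}
\sigma_{jj}^{\rm SPE}\,\ge\,\int_0^{1.5}L(z)\,w(z)\,dz\,\ge\,0.874\,L(z_H)
\,=\,0.874\,\sigma_H^{\rm SPE}/\sigma_0 .
\end{equation}
Dividing by the inclusive cross sections gives:
\begin{equation}
R_H\,\le\,3.4\,R_{jj}^{\rm all}.
\label{eq:joint}
\end{equation}

We can only estimate $R_{jj}^{\rm all}$. Ref.~\cite{cms} reports a tagged cross
section of 21.7~nb per arm, and 427\,689 inclusive dijet events in
37.5~nb$^{-1}$. The latter count is not corrected for detector effects. These
numbers give $R_{jj}^{\rm all}\approx0.38\%$. Equation~\ref{eq:any} then limits
$R_H$ to about 0.6\%, in agreement with Eq.~\ref{eq:main} and without the Soft
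limit. Equation~\ref{eq:joint} limits it to about 1.3\%. No rescattering model
of this general type can reach a fraction of several percent at 8~TeV without
overproducing dijets.

The inequalities are exact for the stated kernels, but those kernels are of
leading order and use approximate proton densities. Constant higher--order
factors cancel in both $R_H$ and $R_{jj}$. We have only estimates for what
remains. For a luminosity falling as $\hat s^{-\lambda}$, the
next--to--leading--order $gg\ra H$ coefficient \cite{nlo} gives a factor
$1+38.1\,\alpha_S/\pi$ at $\lambda=1$ and $1+43.7\,\alpha_S/\pi$ at
$\lambda=2$. This is a change of 8\%, while our tagged and inclusive values of
$\lambda$ differ by less than 0.7. Raising the effective jet threshold by 15\%
replaces 7.85 by 7.57 in Eq.~\ref{eq:j}, and changes $U$ by about 5\% or less.
Allowing also for Table~\ref{tab:pdf}, we expect corrections of order 10\%.
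They are not included in the quoted limits.

The 14~TeV upper limit depends on the Soft limit more than the 8~TeV one does.
For instance, $D\propto\zeta^6$ would give $U=2.08$ in place of 1.71. The Soft
limit can be tested with the $x$--distribution of tagged dijets, and repeating
the dijet measurement at the full LHC energy would remove $\eta$.

To summarize, one measured dijet ratio confines the SPE Higgs fraction to the
ranges of Eq.~\ref{eq:main}, for every gluon--dominated density between the
Hard and Soft limits. The central production found in \cite{eks} holds
throughout this class, as Eq.~\ref{eq:central} shows. The rate is roughly an
order of magnitude smaller than was estimated there.

\end{document}
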